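\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\wb}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
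\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}
\title[The Hankel law is not smooth]{The Limiting Spectral Distribution of
Random Hankel Matrices is Not Smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryc, Dembo and Jiang showed that the eigenvalues of a large random Hankel matrix
have a universal limiting distribution $\gamma_H$, and predicted that it has a
smooth density. We disprove this by means of two theorems. The first is a uniform
bound for the number of small singular values of a truncated Toeplitz operator
perturbed by a random function of a Clark unitary operator. The second says that,
as $x\to0$, the mass $\gamma_H([-x,x])$ is $o(x)$ but at least a constant multiple
of $x^2$. Hence $\gamma_H$ has no density which is differentiable at the origin.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_1,\xi_2,\dots$ be independent, identically distributed real random
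variables of variance one. The $N\times N$ \emph{random Hankel matrix} is
$H_N=N^{-1/2}\{\xi_{j+k-1}\}_{j,k=1}^N$. Reversing the order of its columns gives a
non-symmetric Toeplitz matrix with independent diagonals, whose singular values are
the moduli of the eigenvalues of $H_N$. The counterpart of the Szeg\H{o} Limit
Theorem for these matrices is the following result \cite[Theorem 1.2]{BDJ}.

\begin{theoremA}[Bryc--Dembo--Jiang]\label{thm:BDJ}
Almost surely, the empirical eigenvalue distribution of $H_N$ converges weakly to a
non-random symmetric probability measure $\gamma_H$. This measure is the same for
every law of $\xi_1$. It has unbounded support and is not unimodal.
\end{theoremA}

Symmetric random Toeplitz matrices have a limit $\gamma_T$ of the same kind
\cite{BDJ,HM}. Both measures are defined through their moments, which are sums of
volumes of polytopes, and this description says little about regularity. On the
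basis of simulations, Bryc, Dembo and Jiang predicted that both measures have smooth
densities \cite[Remark 1.1]{BDJ}.

Our subject is this prediction for $\gamma_H$. Two earlier results are closest to it.
Sen and Vir\'ag proved by spectral averaging that $\gamma_T$ has a bounded density
\cite{SV}; their theorem does not cover Hankel matrices. Bose and Mitra showed that
for Hankel matrices with \emph{periodic} entries the limit has density
$|x|e^{-x^2}$ \cite{BM}. That model is solved explicitly by the discrete Fourier
transform, which is not the case for $H_N$. See also \cite{BV} for a recent treatment
of Toeplitz and Hankel ensembles through matrices of circulant type. We know of no
published result which decides whether $\gamma_H$ is smooth. We do two things:
\begin{enumerate}[topsep=0pt,itemsep=3pt]
\item
We show that a truncated Toeplitz operator of size $N$, perturbed by a Gaussian
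function of a Clark unitary operator, has on average $N\cdot o(x)$ singular values
in $[0,x]$, uniformly in the symbol and the model space;
\item
We deduce that $\gamma_H([-x,x])=o(x)$, and combine this with a lower bound to show
that $\gamma_H$ does not have a smooth density.
\end{enumerate}
These are Theorems \ref{thm:small} and \ref{thm:hankel}.

The method shares two ingredients with the proof by Miheisi and O'Loughlin of their Szeg\H{o} theorem for
truncated Toeplitz operators \cite{MO}. Following Strouse, Timotin and Zarrabi
\cite{STZ}, they use functions of Clark unitary operators in place of circulants.
They control the error with a Fej\'er-type kernel, the squared modulus of a
normalized reproducing kernel. Here a function of a Clark unitary operator carries
the randomness, and a Fej\'er-type kernel is used to localize the \emph{inverse} of
the operator in the Clark basis, with an error of small rank. The main new step is
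Lemma \ref{lem:decay}, which shows that the inverse has only a bounded number of
appreciable entries in each column.

\subsection{Notation}
The following conventions apply throughout.
\begin{enumerate}[label=\arabic*.]
\item
$C$ stands for a positive absolute constant, not necessarily the same each time.
\item
$\T$ is the unit circle, $z$ is the coordinate function, and $f\otimes g$ is the
operator $h\mapsto(h,g)f$.
\item
A \emph{standard complex Gaussian} is a random variable with density
$\pi^{-1}e^{-|w|^2}$ on $\C$.
\item
$n_x(X)$ is the number of singular values of $X$ in $[0,x]$, counted with
multiplicity, and $\norm{X}_1$ is the trace norm.
\item
$F\circ G$ is the entrywise product of two matrices.
\end{enumerate}

\section{Main results}

Let $B$ be a Blaschke product of degree $N$ with $B(0)=0$, and let
$K_B=H^2\ominus BH^2$. For $\varphi\in L^\infty(\T)$, we write $T_B(\varphi)$ for the
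\emph{truncated Toeplitz operator} obtained by compressing multiplication by
$\varphi$ to $K_B$. The \emph{Clark unitary operators} are
$$
U^B_\alpha=T_B(z)+\alpha\,(1\otimes\wb zB),\qquad\alpha\in\T.
$$
The spectrum of $U^B_\alpha$ consists of the $N$ points of $B^{-1}(\alpha)$. When
$B=z^N$, the operators $T_B(\varphi)$ are the $N\times N$ Toeplitz matrices, and the
functions of $U^B_1$ are the circulants.

\subsection{Small singular values of truncated Toeplitz operators}

Let $\psi$ be a random function on $B^{-1}(\alpha)$ whose $N$ values are independent
standard complex Gaussians.

\begin{theorem}\label{thm:small}
For every $\eps>0$ there exists $x_0>0$, depending only on $\eps$, such that for all
$N$, $B$, $\alpha$ and $\varphi$ as above,
$$
\E\,n_x\bigl(T_B(\varphi)+\psi(U^B_\alpha)\bigr)\leq\eps Nx,
\qquad 0<x\leq x_0.
$$
\end{theorem}

\begin{remark}
For a square matrix with independent entries of variance $1/N$, the quarter-circle
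law shows that the corresponding count has order $Nx$ as $N\to\infty$. It is also
essential that $\psi$ is complex-valued. If its values were real Gaussians, the count
would have order $Nx$ already for $\varphi=0$.
\end{remark}

\subsection{The prediction of Bryc--Dembo--Jiang}

Our second result describes $\gamma_H$ near the origin.

\begin{theorem}\label{thm:hankel}
The measure $\gamma_H$ has the following properties:
\begin{enumerate}[label=(\alph*),itemsep=5pt]
\item\label{hankel-1}
$\gamma_H([-x,x])=o(x)$ as $x\to0^+$;
\item\label{hankel-2}
$\gamma_H([-x,x])\geq x^2/(2+x^2)$ for every $x>0$;
\item\label{hankel-3}
there is no neighbourhood of the origin on which $\gamma_H$ has a density that is
differentiable at the origin.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[leftmargin=*]
\item
Part \ref{hankel-1} strengthens the non-unimodality in Theorem \ref{thm:BDJ}: the
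mean density of $\gamma_H$ on $[-x,x]$ falls all the way to zero.
\item
The proof of Theorem \ref{thm:small} uses compactness and gives no rate. We do not
determine the exact order of $\gamma_H([-x,x])$, and we make no claim about
regularity away from the origin.
\end{enumerate}
\end{remark}

\section{Preliminaries}

We collect here the known facts that will be used. They can be found in
\cite{GMR,Sarason} for model spaces and in \cite[Chapter 1]{Kallenberg} for
spreadable sequences.

\subsection{Model spaces and Clark bases}\label{subsec:Clark}

For $\zeta\in\T$, let $k_\zeta=(1-\wb{B(\zeta)}B)/(1-\wb\zeta z)$ be the reproducing
kernel of $K_B$, and let $\wh k_\zeta$ be its normalization. The equation
$B(\zeta)=\alpha$ has $N$ distinct solutions $\zeta_1,\dots,\zeta_N\in\T$. By Clark's
theorem, the vectors $\wh k_{\zeta_j}$ form an orthonormal basis of $K_B$ and
\begin{equation}\label{eq:Clark}
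\psi(U^B_\alpha)=\sum_{j=1}^N\psi(\zeta_j)\,\wh k_{\zeta_j}\otimes\wh k_{\zeta_j}.
\end{equation}

We need two properties of the matrix of $T=T_B(\varphi)$ in this basis; compare
\cite{CRW}. First, the conjugation $\calC f=\wb zB\wb f$ on $K_B$ satisfies
$\calC T\calC=T^*$ and $\calC k_\zeta=\wb\zeta B(\zeta)k_\zeta$. We can therefore choose
unimodular multiples $e_j$ of $\wh k_{\zeta_j}$ with $\calC e_j=e_j$, and then
$(Te_k,e_j)=(Te_j,e_k)$. Second, let $U=U^B_\alpha$. If $f,g\in K_B$ are orthogonal to
$\wb zB$, then $Uf=zf$ and $Ug=zg$, so that $(TUf,Ug)=(Tf,g)$. Thus the form of
$T-U^*TU$ vanishes on a subspace of codimension one, and $\rank(UT-TU)\leq2$.

We call a random $N\times N$ matrix \emph{admissible} if it has the form
$$
X=A+\diag(d_1,\dots,d_N),
$$
where the $d_j$ are independent standard complex Gaussians, $A$ is a deterministic
matrix equal to its transpose, and $\rank(ZA-AZ)\leq2$ for some
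$Z=\diag(\zeta_1,\dots,\zeta_N)$ with distinct $\zeta_j\in\T$. We have just seen that
the operator in Theorem \ref{thm:small} has an admissible matrix in the basis
$\{e_j\}$.

An admissible matrix and all its principal submatrices are almost surely invertible.
We always write $G=X^{-1}$. Then $G_{jk}=G_{kj}$, and since $ZG-GZ=-G(ZA-AZ)G$,
\begin{equation}\label{eq:rank}
\rank(ZG-GZ)\leq2.
\end{equation}

\subsection{Spreadable sequences}\label{subsec:spread}

A random sequence $\{Y_k\}_{k\in\Z}$ in $\C^p$ is \emph{spreadable} if the law of
$(Y_{k_1},\dots,Y_{k_r})$, for $k_1<\dots<k_r$, depends only on $r$. By the theorems of
Ryll-Nardzewski and de Finetti \cite[Theorem 1.1]{Kallenberg}, there is then a random
probability measure $\kappa$, called the \emph{directing measure}, conditionally on
which the $Y_k$ are independent with law $\kappa$. In particular, almost surely:
\begin{enumerate}[label=(S\arabic*),itemsep=3pt]
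\item\label{S1}
the empirical measures of $Y_1,\dots,Y_m$ and of $Y_{-1},\dots,Y_{-m}$ both converge
weakly to $\kappa$ as $m\to\infty$;
\item\label{S2}
every $Y_k$ lies in $\supp\kappa$, and so is the limit of a subsequence of
$\{Y_j\}_{j\geq1}$ and of a subsequence of $\{Y_{-j}\}_{j\geq1}$.
\end{enumerate}

\section{Proofs}

\subsection{Fej\'er-type multipliers}

We first construct the kernel that will localize $G$. As in \cite{MO}, it is the
squared modulus of a normalized reproducing kernel. When the $\zeta_j$ are the $N$th
roots of unity, it is a multiple of the classical Fej\'er kernel. The choice of
weights for general points is the scaling argument of Barthe and Forster
\cite{Barthe,Forster}.

\begin{lemma}\label{lem:fejer}
Let $Z=\diag(\zeta_1,\dots,\zeta_N)$ with distinct $\zeta_j\in\T$, and let
$1\leq M\leq N$ be an integer. There is a real symmetric matrix $F$ such that:
\begin{enumerate}[label=(\alph*),itemsep=5pt]
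\item\label{fejer-1}
$0\leq F_{jk}\leq1$ for all $j,k$, and $\sum_kF_{jk}=N/M$ for all $j$;
\item\label{fejer-2}
$\rank(G-F\circ G)\leq4(M-1)$ for every matrix $G$ satisfying \eqref{eq:rank}.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{fejer-1}
Let $V$ be the $N\times M$ matrix with entries $\zeta_j^a$, $0\leq a<M$. For
$t\in\R^N$, put $W=\diag(e^{t_1},\dots,e^{t_N})$ and
$$
K=W^{1/2}V(V^*WV)^{-1}V^*W^{1/2}.
$$
This is an orthogonal projection of rank $M$. We claim that $t$ can be chosen so that
$K_{jj}=M/N$ for all $j$. This is clear if $M=N$. Otherwise, consider
$$
f(t)=\log\det(V^*WV)-\frac MN\sum_jt_j,
$$
which is unchanged when the same constant is added to every $t_j$. All maximal minors
of $V$ are non-zero. By the Cauchy--Binet formula, $\log\det(V^*WV)$ is therefore at
least the sum of the $M$ largest $t_j$ minus a quantity independent of $t$. Hence
$f(t)\to\infty$ as $|t|\to\infty$ in the hyperplane $\sum t_j=0$, and $f$ attains a
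minimum. Since $\partial f/\partial t_j=K_{jj}-M/N$, the claim follows.

With this choice of $t$, set $F_{jk}=|K_{jk}|^2/(K_{jj}K_{kk})$. Then $F_{jk}\leq1$ by
the Cauchy--Schwarz inequality, and the row sums equal $N/M$ because $K^2=K$.

\ref{fejer-2}
For $\zeta,\eta\in\T$, let
$\calK(\zeta,\eta)=\sum_{a,b}[(V^*WV)^{-1}]_{ab}\,\zeta^a\eta^{-b}$. Then
$$
1-F_{jk}=\frac{\calK(\zeta_j,\zeta_j)\calK(\zeta_k,\zeta_k)-|\calK(\zeta_j,\zeta_k)|^2}
{\calK(\zeta_j,\zeta_j)\calK(\zeta_k,\zeta_k)}.
$$
For fixed $k$, the numerator is a Laurent polynomial in $\zeta_j$, with exponents
between $1-M$ and $M-1$, which vanishes at $\zeta_k$. Dividing it by $\zeta_j-\zeta_k$
leaves only the exponents $1-M,\dots,M-2$. Thus
$1-F_{jk}=(\zeta_j-\zeta_k)\Lambda_{jk}$ for a matrix $\Lambda$ of rank at most $2M-2$,
and
$$
G-F\circ G=\Lambda\circ(ZG-GZ).
$$
The rank of an entrywise product is at most the product of the ranks, which gives the
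result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}

Two lemmas about the entries of $G$ are needed. The first is a complex symmetric
version of the a priori bound and the decoupling lemma of Aizenman and Molchanov
\cite{AM}.

\begin{lemma}\label{lem:apriori}
Let $X$ be admissible, let $x>0$, and let $P$ be the spectral projection of $X^*X$
for the interval $[0,x^2]$. Then for all $j,k$:
\begin{enumerate}[label=(\alph*),itemsep=5pt]
\item\label{apriori-1}
$\Prob(|G_{jk}|>t)\leq9/t^2$ for every $t>0$, and hence $\E|G_{jk}|\leq6$;
\item\label{apriori-2}
$\E\bigl(|G_{jk}|P_{jj}\bigr)\leq Cx\,\E|G_{jk}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{apriori-1}
A standard complex Gaussian lies in a given disk of radius $r$ with probability at
most $r^2$. Since $1/G_{jj}-d_j$ does not depend on $d_j$, this settles the case $j=k$.

Let $j\neq k$ and condition on all the variables other than $d_j,d_k$. The Schur
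complement formula and the symmetry of $X$ give
$$
G_{jk}=\frac{-b}{pq-b^2},
$$
where $b$, $p-d_j$ and $q-d_k$ are constants. Suppose that $|G_{jk}|>t$. If
$|p|\geq|b|/2$, then $|q-b^2/p|<2/t$, which has probability at most $4/t^2$. The same
applies with $p$ and $q$ interchanged. If $|p|,|q|<|b|/2$, then $3|b|^2/4<|b|/t$ and so
$|p|<1/t$, which has probability at most $1/t^2$.

\ref{apriori-2}
Let $R=(X^*X+x^2)^{-1}$. As $X$ is symmetric, $(XX^*+x^2)^{-1}$ is the entrywise
conjugate $\wb R$. A multiplication shows that
$$
\calH=\begin{pmatrix}x&X\\-X^*&x\end{pmatrix}
\quad\text{has inverse}\quad
\begin{pmatrix}x\wb R&-XR\\(XR)^*&xR\end{pmatrix}.
$$
Put $y=xR_{jj}>0$ and $w=(XR)_{jj}$. The $2\times2$ block of $\calH^{-1}$ in the
coordinates $j$ and $N+j$ has inverse
$$
\frac1{y^2+|w|^2}\begin{pmatrix}y&w\\-\wb w&y\end{pmatrix}.
$$
The complementary block of $\calH$ is $x$ plus a skew-Hermitian matrix, so it is
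invertible. By the Schur complement formula, the first row of the last display equals
$(\beta,\,d_j-a)$, where $\beta>0$ and $a$ do not depend on $d_j$. It follows that
$$
y=\frac{\beta}{\beta^2+|d_j-a|^2}.
$$
Also, by Cramer's rule, $G_{jk}=h/(d_j-a')$, where $h$ and $a'$ do not depend on $d_j$.

Let $\E_j$ denote integration over $d_j$. Since $1+|a'|\leq1+|d_j|+|d_j-a'|$,
$$
(1+|a'|)\,\E_j\frac{y}{|d_j-a'|}
\leq\E_j\frac{(1+|d_j|)\,y}{|d_j-a'|}+\E_j\,y.
$$
The last term is bounded because $y\leq1/(2|d_j-a|)$. In the other term, the product
of $1+|d_j|$ and the Gaussian density is bounded. Replacing both $|d_j-a|$ and
$|d_j-a'|$ by the smaller of the two, we see that this term is at most
$$
C\int_0^\infty\frac1r\cdot\frac{\beta}{\beta^2+r^2}\,r\dm r\leq C.
$$
On the other hand, $\E_j|d_j-a'|^{-1}\geq(1+|a'|)^{-1}$ by Jensen's inequality.
Therefore $\E_j(|G_{jk}|y)\leq C\,\E_j|G_{jk}|$. Finally, $P\leq2x^2R$, so that
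$P_{jj}\leq2xy$.
\end{proof}

The second lemma is where the Toeplitz structure matters most. On a sufficiently
lacunary set of indices, \eqref{eq:rank} forces $G$ to factorize like the Green's
function of a one-dimensional chain. We then use the fact that a single site can cut
such a chain. This is in the spirit of the arguments of Furstenberg
\cite{Furstenberg} and Simon and Spencer \cite{SS}, although neither result is used.
The analogy between these ensembles and one-dimensional operators with long-range
hopping is discussed in \cite{BG}.

\begin{lemma}\label{lem:decay}
For every $\delta>0$ there exists $L=L(\delta)$ with the following property. For
every admissible matrix, of any size, and every index $l$, there are at most $L$
indices $k$ such that $\E|G_{kl}|>\delta$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $\delta$. We denote the distinguished index by $*$
and write $u_k=G_{k*}$.

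\smallskip
\textbf{Step 1:} \emph{passing to an infinite array.}

The matrix $ZG-GZ$, with entries $(\zeta_i-\zeta_j)G_{ij}$, is antisymmetric and has
rank at most two. So its Pfaffian on any four distinct indices $i,j,k,*$ vanishes. Put
$\tau_i=1/(\zeta_*-\zeta_i)$, so that $\tau_i-\tau_j=(\zeta_i-\zeta_j)\tau_i\tau_j$. The
vanishing of the Pfaffian becomes
$$
(\tau_i-\tau_j)G_{ij}u_k-(\tau_i-\tau_k)G_{ik}u_j+(\tau_j-\tau_k)G_{jk}u_i=0,
$$
or equivalently
\begin{equation}\label{eq:plucker}
G_{ik}u_j-G_{jk}u_i=\frac{\tau_i-\tau_j}{\tau_i-\tau_k}\,(G_{ij}u_k-G_{jk}u_i).
\end{equation}

Given $m$, every sufficiently large finite set $E\subset\C$ contains distinct points
$\tau_1,\dots,\tau_m$ such that
\begin{equation}\label{eq:lacunary}
|\tau_i-\tau_j|\leq\frac1m|\tau_i-\tau_k|\qquad\text{whenever }i,j<k.
\end{equation}
Indeed, let $D$ be the diameter of $E$. Divide $E$ into at most $Cm^2$ parts of
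diameter at most $D/(4m)$, and let $E'$ be a part with the most points. Some point of
$E$ is at distance at least $D/4$ from $E'$. Call it $\tau_m$, and repeat the
construction inside $E'$ to find $\tau_{m-1}$, and so on.

By our assumption, for each $m$ there is therefore an admissible matrix with distinct
indices, relabelled $1,\dots,m,*$, for which \eqref{eq:lacunary} holds and
$\E|u_i|>\delta$ for $1\leq i\leq m$. The entries of $G$ are tight by Lemma
\ref{lem:apriori}\ref{apriori-1}. Along a subsequence of $m$, the finite-dimensional
distributions thus converge to those of a symmetric random array
$\{G_{ij}\}_{i,j\in\N\cup\{*\}}$, given jointly with variables $\{d_i\}_{i\in\N}$. The
limit has the following properties.
\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item\label{P1}
Each $d_i$ is a standard complex Gaussian, and $\Prob(|G_{ij}|>t)\leq9/t^2$.
\item\label{P2}
$\E|u_i|\geq\delta$ for all $i\neq*$.
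\item\label{P3}
$G_{ik}u_j=G_{jk}u_i$ for all integers $i,j<k$.
\item\label{P4}
Let $J$ be a finite set of indices, let $G_J$ be the corresponding block, and let
$I\subseteq J\setminus\{*\}$. Take new independent standard complex Gaussians $d_i'$.
Let $\Delta$ be the diagonal matrix on $J$ with $\Delta_i=d_i'-d_i$ for $i\in I$ and
$\Delta_i=0$ otherwise. Then the equation
\begin{equation}\label{eq:resample}
G_J'=G_J-G_J\Delta G_J'
\end{equation}
almost surely has a unique solution $G'_J$, and $G_J'$ has the same law as $G_J$.
\end{enumerate}
Here \ref{P1} is immediate, \ref{P2} follows by uniform integrability, and \ref{P3}
follows from \eqref{eq:plucker} and \eqref{eq:lacunary}. For \ref{P4}, note that
$\det(1+G_J\Delta)$ is a polynomial in $d'$ which equals $1$ at $d'=d$, so it is almost
surely non-zero. For an admissible matrix, \eqref{eq:resample} is the resolvent
identity for replacing $d_i$ by $d_i'$ for $i\in I$, and this replacement preserves
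the law. The property passes to the limit by the continuous mapping theorem.

For $k_1<\dots<k_r$, consider the law of the part of $(G,d)$ indexed by
$k_1,\dots,k_r,*$. By \ref{P1}, for each $r$ these laws lie in a compact metrizable
set. Ramsey's theorem and a diagonal argument give an infinite subset of $\N$ within
which, for every $r$, these laws converge as $k_1\to\infty$. The limits are
consistent, so they define an array indexed by $\Z\cup\{*\}$. Properties
\ref{P1}--\ref{P4} are again preserved. We work with this array from now on. It has
the further property:
\begin{enumerate}[label=(\roman*),start=5]
\item\label{P5}
The law of the part of $(G,d)$ indexed by $k_1<\dots<k_r$ and $*$ depends only on $r$.
\end{enumerate}
By \ref{P2}, the event $\Omega=\{u_0\neq0\}$ has positive probability.

\smallskip
\textbf{Step 2:} \emph{almost surely on $\Omega$, there is $\lambda\in\C$ such that}
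\begin{equation}\label{eq:rank-one}
G_{ik}=\lambda u_iu_k\qquad\text{for all distinct }i,k\in\Z.
\end{equation}

The sequence $\{u_k\}$ is spreadable. By \ref{S2}, almost surely either all the $u_i$
vanish or $u_i\neq0$ for infinitely many negative $i$. In the first case put $v_k=0$
for all $k$. In the second, \ref{P3} shows that there is a unique $v_k$ with
$$
G_{ik}=u_iv_k\qquad\text{for all }i<k.
$$
For $k_1<\dots<k_r$, we can compute $v_{k_1},\dots,v_{k_r}$ using the largest $i<k_1$
with $u_i\neq0$, setting them to zero if there is none. So they are given by one fixed
measurable function of the part of the array indexed by
$\dots,k_1-2,k_1-1,k_1,k_2,\dots,k_r,*$. By \ref{P5}, the sequence $\{(u_k,v_k)\}$ is
spreadable. Let $\kappa$ be its directing measure.

Apply \ref{P4} with $I=\{0\}$. The solution of \eqref{eq:resample} satisfies
$$
u_i':=G'_{i*}=u_i-c\,G_{i0}u_0,\qquad c=\frac{\Delta_0}{1+\Delta_0G_{00}},
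$$
and $\{u_i'\}$ has the same law as $\{u_i\}$. On $\Omega$ we have
$$
u_i'=(1-cu_0v_0)\,u_i\quad(i<0),
\qquad
u_i'=u_i-cu_0^2\,v_i\quad(i>0).
$$
By \ref{S1}, the empirical measures of the negative and positive halves of $\{u_i'\}$
have the same limit. Hence, almost surely on $\Omega$, the images of $\kappa$ under the
two maps
\begin{equation}\label{eq:two-maps}
(p,q)\mapsto(1-cu_0v_0)\,p
\qquad\text{and}\qquad
(p,q)\mapsto p-cu_0^2\,q
\end{equation}
coincide. Given $(G,d)$, the number $c$ is a M\"obius image of the Gaussian $d_0'$. By
Fubini's theorem, for almost every $(G,d)$ in $\Omega$ the two images coincide for a
dense set of $c\in\C$. They depend continuously on $c$, so they coincide for all $c$.

If $v_0\neq0$, take $c=1/(u_0v_0)$. The first map in \eqref{eq:two-maps} is then zero,
so the second vanishes $\kappa$-almost everywhere. If $v_0=0$, divide both maps by $c$
and let $c\to\infty$ to see that $q=0$ holds $\kappa$-almost everywhere. In both cases
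$\kappa$ is supported on the line $q=\lambda p$, where $\lambda=v_0/u_0$. By \ref{S2},
$v_k=\lambda u_k$ for all $k$, which proves \eqref{eq:rank-one}.

\smallskip
\textbf{Step 3:} \emph{the contradiction.}

Now apply \ref{P4} with $I=\{1,\dots,m\}$ and $J=I\cup\{0,*\}$, and again write
$u_i'=G'_{i*}$. On $\Omega$, put $a_k=G_{kk}-\lambda u_k^2$ and $s=G_{**}-G'_{**}$. By
\eqref{eq:rank-one}, column $*$ of \eqref{eq:resample} reads
$$
s=\sum_{k=1}^m\Delta_ku_ku_k',
\qquad
(1+a_i\Delta_i)\,u_i'=(1-\lambda s)\,u_i\quad(0\leq i\leq m).
$$
The factors $1+a_i\Delta_i$ are almost surely non-zero, and so
$$
s=(1-\lambda s)\,\Sigma_m,
\qquad\text{where}\qquad
\Sigma_m=\sum_{k=1}^m\frac{\Delta_ku_k^2}{1+a_k\Delta_k}.
$$
In particular $1-\lambda s\neq0$, since otherwise $s=0$ and $1-\lambda s=1$. As
$\Delta_0=0$, it follows that on $\Omega$ we have $u_0'=(1-\lambda s)u_0\neq0$ and
$$
\Sigma_m=\frac{u_0\,(G_{**}-G'_{**})}{u_0'}.
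$$
The law of $(u_0',G'_{**})$ does not depend on $m$. Therefore the laws of $\Sigma_m$,
conditioned on $\Omega$, form a tight family.

However, given $(G,d)$, the terms of $\Sigma_m$ are independent. The sequence
$\{(u_k,G_{kk},d_k)\}$ is spreadable. By \ref{S2}, almost surely on $\Omega$ there is
a sequence of indices $k\to\infty$ along which $(u_k,a_k,d_k)\to(u_0,a_0,d_0)$. Along
these indices, the conditional law of the $k$th term converges to that of
$$
\frac{(d'-d_0)\,u_0^2}{1+a_0(d'-d_0)},
$$
with $d'$ a standard complex Gaussian. This law has a density on $\C$, so its
characteristic function has modulus less than $1$ except at the origin. Hence the
characteristic function of $\Sigma_m$ given $(G,d)$ tends to zero at every non-zero
point. By dominated convergence, so does the characteristic function of $\Sigma_m$
given $\Omega$. This is impossible, because the characteristic functions of a tight
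family are equicontinuous at the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
By \S\ref{subsec:Clark}, it is enough to consider an admissible matrix $X$. Let
$0<\delta<1$ and $0<x\leq1$. Put $M=\lceil Nx\sqrt\delta\,\rceil$ and let $F$ be given by
Lemma \ref{lem:fejer}. Let $P$ be as in Lemma \ref{lem:apriori}. Since $X$ is
symmetric, the spectral projection of $XX^*$ for $[0,x^2]$ is $\wb P$.

The matrix $PG\wb P$ has $n_x(X)$ singular values which are at least $1/x$. By Lemma
\ref{lem:fejer}\ref{fejer-2}, the matrix $P(F\circ G)\wb P$ has at least
$n_x(X)-4(M-1)$ such singular values. Expanding $F\circ G$ in matrix units, we obtain
$$
n_x(X)-4(M-1)
\leq x\,\norm{P(F\circ G)\wb P}_1
\leq x\sum_{j,k}F_{jk}|G_{jk}|\sqrt{P_{jj}P_{kk}}.
$$
Now $2\sqrt{P_{jj}P_{kk}}\leq P_{jj}+P_{kk}$, and $F$ and $G$ are symmetric. So Lemma
\ref{lem:apriori}\ref{apriori-2} gives
$$
\E\,n_x(X)\leq4(M-1)+Cx^2\sum_{j,k}F_{jk}\,\E|G_{jk}|.
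$$
Let $L=L(\delta)$ be given by Lemma \ref{lem:decay}. Using also Lemmas
\ref{lem:fejer}\ref{fejer-1} and \ref{lem:apriori}\ref{apriori-1}, for each $j$ we have
$$
\sum_kF_{jk}\,\E|G_{jk}|\leq6L+\frac{\delta N}M\leq6L+\frac{\sqrt\delta}x.
$$
Since $M-1\leq Nx\sqrt\delta$, we arrive at
$$
\E\,n_x(X)\leq CNx\bigl(\sqrt\delta+L(\delta)x\bigr).
$$
It remains to choose first $\delta$ and then $x_0$ small enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hankel}}

For $|k|<N$, let $S_k$ be the $N\times N$ matrix whose $(a,b)$ entry is $N^{-1/2}$ if
$a-b=k$ and zero otherwise. Then
\begin{equation}\label{eq:isotropic}
\sum_kS_k^*S_k=\sum_kS_kS_k^*=I.
\end{equation}
Let $T_N=\sum_k\xi_kS_k$, where the $\xi_k$ are now independent standard complex
Gaussians. The first of our two lemmas is a routine comparison of moments.

\begin{lemma}\label{lem:limit}
The expected empirical distribution of the singular values of $T_N$ converges weakly
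to the image $\nu$ of $\gamma_H$ under $x\mapsto|x|$.
\end{lemma}

\begin{proof}
Let $T_N'$ be defined in the same way with real standard Gaussians. Reversing its
columns gives a random Hankel matrix, so the statement holds for $T_N'$ by Theorem
\ref{thm:BDJ}. By Wick's formula,
$$
\frac1N\E\Tr\bigl((T_N')^*T_N'\bigr)^m
=\sum_\pi\frac1N\sum_k\Tr\bigl(S_{k_1}^*S_{k_2}\cdots S_{k_{2m-1}}^*S_{k_{2m}}\bigr),
$$
where $\pi$ runs over the pairings of $\{1,\dots,2m\}$ and $k$ over the tuples which are
constant on the pairs of $\pi$. For $T_N$, the same formula holds with only those $\pi$
which always join an odd position to an even one.

Each trace lies between $0$ and $N^{1-m}$, and it vanishes unless
$k_1+k_3+\cdots=k_2+k_4+\cdots$. If $\pi$ joins two positions of the same parity, this is
a non-trivial constraint on the $m$ free indices, and $\pi$ contributes $O(1/N)$. So
the moments for $T_N$ and $T_N'$ differ by $O(1/N)$, and both are at most
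$2^m(2m-1)!!$. This bound shows that the moments for $T_N'$ converge to the even
moments of $\nu$, and that these determine $\nu$ among measures on $[0,\infty)$. The
lemma follows by the method of moments.
\end{proof}

\begin{lemma}\label{lem:lower}
For all $N$ and all $x>0$, we have $\E\,n_x(T_N)\geq Nx^2/(2+x^2)$.
\end{lemma}

\begin{proof}
Fix $0<\theta<1$. Choose a smooth function $g$ on $[0,\infty)$ such that
$0\leq g'\leq1$, $g(s)=s$ near $0$, and $g(s)=\theta x^2$ for $s\geq x^2$. Put
$h(s)=g(s)/s$. We write $g[s,t]$ and $h[s,t]$ for divided differences, interpreted as
derivatives when $s=t$.

Write $T=T_N$ and $\Phi=h(T^*T)T^*$. This is a smooth bounded function of the $\xi_k$
whose first derivatives grow at most polynomially. Gaussian integration by parts
gives
$$
\E\Tr g(T^*T)=\sum_k\E\bigl(\xi_k\Tr(S_k\Phi)\bigr)
=\sum_k\E\Tr\Bigl(S_k\frac{\partial\Phi}{\partial\wb{\xi_k}}\Bigr).
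$$
Choose orthonormal bases with $Tv_a=\sqrt{s_a}\,w_a$, where the $s_a$ are the
eigenvalues of $T^*T$. The derivatives of $T^*$ and $T^*T$ with respect to $\wb{\xi_k}$
are $S_k^*$ and $S_k^*T$. By the Daleckii--Krein formula for the derivative of a matrix
function \cite[Theorem V.3.3]{Bhatia},
$$
\Bigl(\frac{\partial\Phi}{\partial\wb{\xi_k}}w_b,v_a\Bigr)
=\bigl(h(s_a)+s_b\,h[s_a,s_b]\bigr)(S_k^*w_b,v_a)
=g[s_a,s_b]\,(S_k^*w_b,v_a).
$$
Consequently
$$
\E\sum_ag(s_a)=\E\sum_{a,b}g[s_a,s_b]\,Q_{ab},
\qquad
Q_{ab}=\sum_k|(S_kv_a,w_b)|^2.
$$
By \eqref{eq:isotropic}, the matrix $Q$ is doubly stochastic. Moreover,
$0\leq g[s_a,s_b]\leq1$, and $g[s_a,s_b]=0$ when both $s_a$ and $s_b$ exceed $x^2$. Hence
$$
\theta x^2\bigl(N-\E\,n_x(T)\bigr)\leq2\,\E\,n_x(T),
$$
and we let $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hankel}]
\ref{hankel-1}
Take $B=z^N$, and let $\psi$ have independent standard complex Gaussian values at the
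$2N$th roots of unity. In the basis of monomials, $\wh k_\zeta\otimes\wh k_\zeta$ has
entries $N^{-1}\zeta^{b-a}$. By \eqref{eq:Clark}, $\psi(U_1^B)$ and $\psi(U^B_{-1})$ are
independent Toeplitz matrices, and the $k$th diagonal of their sum has the value
$$
\frac1N\sum_{\zeta^{2N}=1}\psi(\zeta)\zeta^{-k}.
$$
For $|k|<N$, these are independent complex Gaussians of variance $2/N$. Thus
$\sqrt2\,T_N$ has the same law as
$$
\psi(U^B_{-1})+\psi(U_1^B).
$$
This is the familiar splitting of a Toeplitz matrix into a skew-circulant and a
circulant, which is equivalent to the circulant embedding used in \cite{SV}.

Fix $\eps>0$, condition on $\psi(U^B_{-1})$, and apply Theorem \ref{thm:small} with
$\alpha=1$. We get $\E\,n_x(T_N)\leq\sqrt2\,\eps Nx$ whenever $\sqrt2\,x\leq x_0$. The
set $[0,x)$ is open in $[0,\infty)$, so for such $x$ Lemma \ref{lem:limit} gives
$$
\gamma_H((-x,x))\leq\liminf_{N\to\infty}\frac1N\E\,n_x(T_N)\leq\sqrt2\,\eps x.
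$$
As $\eps$ is arbitrary, this proves \ref{hankel-1}.

\ref{hankel-2}
The set $[0,x]$ is closed, so Lemmas \ref{lem:limit} and \ref{lem:lower} give
$$
\gamma_H([-x,x])\geq\limsup_{N\to\infty}\frac1N\E\,n_x(T_N)\geq\frac{x^2}{2+x^2}.
$$

\ref{hankel-3}
Suppose that near the origin $\gamma_H$ has a density $\rho$ which is differentiable at
$0$. Integrating $\rho(t)=\rho(0)+\rho'(0)t+o(|t|)$ gives
$$
\gamma_H([-x,x])=2\rho(0)x+o(x^2).
$$
Part \ref{hankel-1} forces $\rho(0)=0$. Then $\gamma_H([-x,x])=o(x^2)$, which
contradicts \ref{hankel-2}.
\end{proof}

\end{document}
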